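\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\Ds}{\mathcal D^\#}
\newcommand{\Qs}{Q^\#}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tD}{\widetilde{\mathcal D}}

\begin{document}

\title[Green's formula by testing on potentials]{Global properties of
Dirichlet forms by testing Green's formula on potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haeseler, Keller, Lenz, Masamune and Schmidt characterized uniqueness of
extensions, stochastic completeness and recurrence of Dirichlet forms through
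Green's formula. We give short proofs of these characterizations on arbitrary
$\sigma$-finite measure spaces. They rest on the equation defining the resolvent
and on one truncation inequality, and they use no previously known criterion for
recurrence or transience. We then derive the versions for regular Dirichlet forms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns three questions about a Dirichlet form on a $\sigma$-finite
measure space $(X,m)$:
\begin{itemize}
\item Does it coincide with a given extension?
\item Is it stochastically complete?
\item Is it recurrent?
\end{itemize}
Each of them is decided by Green's formula
\begin{equation}\label{GF}\tag{GF}
\int_X \Delta u\,dm=0
\end{equation}
for an appropriate version $\Delta$ of the generator. Results of this kind are due
to Grigor'yan/Masamune \cite{GM} for weighted manifolds, and graphs are treated in
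\cite{Sch1}. For general Dirichlet forms the three characterizations are
Theorems~2.8, 3.1 and~4.2 of Haeseler/Keller/Lenz/Masamune/Schmidt \cite{HKLMS}.
(Numbers refer to the arXiv version of December 2014, where the first of the three
is called the main result.) We reprove all three with their original hypotheses and
conclusions, using no result of \cite{HKLMS}. The method is to evaluate the left
side of \eqref{GF} on potentials, where it can be computed exactly.

In Section~\ref{s:ext} we treat extensions (Theorem~\ref{t:ext}). For one
implication \cite{HKLMS} applies the resolvent to a subharmonic function and
compares $L^1$-norms. We pair the function with its own Laplacian instead. This
takes two lines and needs neither integrability nor the Markov property. The other
implication uses the same test function as \cite{HKLMS}.

In Section~\ref{s:sc} all four descriptions of stochastic completeness are read off
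from one identity (Theorem~\ref{t:sc}). This replaces three lemmas of \cite{HKLMS},
including an approximation of the $L^1$-generator, and a construction of cut-off
functions.

In Section~\ref{s:rec} we turn to recurrence (Theorem~\ref{t:rec}). The proof in
\cite{HKLMS} quotes three results: the dichotomy between recurrence and transience,
the recurrence criterion \cite[Theorem~2.1.8]{CF}, and the weighted inequality and
Hilbert space structure of transient forms \cite[Theorem~2.1.5]{CF}. Their textbook
proofs involve Hopf's maximal ergodic inequality and forms perturbed by a killing
term, see \cite[Sections~1.5, 1.6]{FOT}. The recurrence criterion is also quoted in
Kajino's elementary treatment of the Liouville property \cite{Kaj}. We use none of
these results. If Green potentials are infinite, truncating them produces cut-off
functions of small energy. If they are finite, one of them violates \eqref{GF}.

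This completes the proof of the main results. Section~\ref{s:reg} is an application
to regular forms. There, one weak compactness argument replaces the Banach--Saks
theorem, quasi-everywhere convergence and the diagonal sequences of \cite{HKLMS}.

The characterizations are those of \cite{HKLMS}, and several individual steps below
are classical. The remarks after the proofs say where they come from.

\section{The set up}\label{s:setup}

Let $(X,m)$ be $\sigma$-finite, with $m(X)>0$ to avoid trivialities. We write $L^p$
for the real space $L^p(X,m)$ and $\as{\cdot,\cdot}$ for the inner product of $L^2$.
Relations between functions hold almost everywhere.

Let $Q$ be a Dirichlet form with domain $\D$. Thus $Q$ is a densely defined, closed,
nonnegative symmetric form on $L^2$, and $Q(u):=Q(u,u)$ does not increase when $u$
is composed with a normal contraction (a $1$-Lipschitz map of $\mathbb R$ fixing
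$0$). The form norm is $\|u\|_Q=(Q(u)+\|u\|_2^2)^{1/2}$. The generator is $L$, and
we set $T_t=e^{-tL}$ and $G_\alpha=(L+\alpha)^{-1}$ for $t,\alpha>0$, so that
\begin{equation}\label{R}\tag{R}
Q(G_\alpha f,v)+\alpha\as{G_\alpha f,v}=\as{f,v},\qquad f\in L^2,\ v\in\D .
\end{equation}
We use the following basic facts, see \cite[Chapter~1]{FOT}. The operators $T_t$ and
$\alpha G_\alpha$ preserve positivity and extend consistently to contractions on
$L^1$ and $L^\infty$, the extension to $L^\infty$ being the adjoint of the one to
$L^1$. On $L^1$ we have $G_\alpha=(L^{(1)}+\alpha)^{-1}$, where $L^{(1)}$ is the
$L^1$-generator, and $G_\alpha$ is the Laplace transform of $T_t$.

The form is \emph{stochastically complete} if $T_t1=1$ for all $t>0$. By Laplace
transform this is the same as $G_11=1$. For $0\le f\in L^1$ the \emph{Green
potential} $Gf=\int_0^\infty T_tf\,dt$ has values in $[0,\infty]$, and
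$G_\alpha f\uparrow Gf$ as $\alpha\downarrow0$. The form is \emph{recurrent} if each
such potential is either $0$ a.e.\ or $\infty$ a.e. A measurable set $A$ is
\emph{invariant} if $1_Av\in\D$ and $Q(v)=Q(1_Av)+Q(1_{X\setminus A}v)$ for all
$v\in\D$. The form is \emph{irreducible} if every invariant set is null or has null
complement.

Finally, we record the truncation inequality
\begin{equation}\label{T}\tag{T}
Q(u\wedge c)\le Q(u,u\wedge c),\qquad u\in\D,\ c\ge0 .
\end{equation}
To see it, note that $x\mapsto2(x\wedge c)-x$ is a normal contraction, and expand
$Q(2(u\wedge c)-u)\le Q(u)$.

\section{Extensions of Dirichlet forms}\label{s:ext}

In this section we work under the following assumption.
\begin{itemize}
\item[(S)] $\Qs$ is a Dirichlet form on $L^2$ with domain $\Ds\supseteq\D$, and
$\Qs=Q$ on $\D$.
\end{itemize}
Its resolvent is denoted by $G^\#_\alpha$. For $u\in\Ds$ and $w\in L^2$ we write
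$u\in D(L')$ and $L'u=w$ if $\Qs(u,v)=\as{w,v}$ for all $v\in\D$. The \emph{maximum
principle} is the condition
\begin{itemize}
\item[(MP)] $G_1f\le G_1^\#f$ for all $0\le f\in L^2$.
\end{itemize}

\subsection{The characterization}

\begin{theorem}[Characterization of $Q=\Qs$]\label{t:ext}
Under {\rm(S)} and {\rm(MP)} the following are equivalent.
\begin{itemize}
\item[(i)] $\D\ne\Ds$.
\item[(ii)] Some $u\in D(L')\cap L^1$ satisfies $u\ge0$, $L'u\le0$ and $L'u\ne0$.
\end{itemize}
In this case $u$ can be taken in $L^1\cap L^\infty$, and $\int_XL'u\,dm\neq0$.
\end{theorem}

\begin{proof}
(ii) $\Longrightarrow$ (i): Suppose $\D=\Ds$, so that $L'=L$. If $u\ge0$ and
$Lu\le0$, then $0\le Q(u)=\as{Lu,u}\le0$. Hence $Q(u,\cdot)=0$ by Cauchy--Schwarz,
that is, $Lu=0$.

(i) $\Longrightarrow$ (ii): The resolvents $G_1$ and $G_1^\#$ differ, so they differ
on the indicator function $f$ of some set of finite measure. Put
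$u=G^\#_1f-G_1f\neq0$. By (MP) we have $0\le u\le G_1^\#f\in L^1\cap L^\infty$.
Subtracting the equations \eqref{R} for the two forms gives $L'u=-u$.

The last assertion holds because $L'u$ is nonpositive and not zero.
\end{proof}

\begin{remark}
The second paragraph is the argument of \cite[Lemma~2.7]{HKLMS}. The first is the
classical energy test for subharmonic functions; a related comparison of signs
appears in the proof of \cite[Theorem~5.14]{HKLMS}.
\end{remark}

\subsection{A criterion for the maximum principle}

This subsection is needed only for Section~\ref{s:reg}. We use weak compactness in
the Hilbert space $(\D,\|\cdot\|_Q)$ in the following form.
\begin{itemize}
\item[(W)] If $(w_n)$ is bounded in $\D$ and $w_n\to w$ in $L^2$, then $w\in\D$ and
$w_n\to w$ weakly in $\D$. In particular, $q(w)\le\liminf q(w_n)$ for every
quadratic form $q$ on $\D$ with $0\le q\le Q$.
\end{itemize}

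\begin{prop}\label{p:mp}
Assume {\rm(S)}. Let $\C$ be a form dense subset of $\D$ such that
$(\varphi-v)^+\in\D$ whenever $\varphi\in\C$ and $0\le v\in\Ds$. Then {\rm(MP)} holds.
\end{prop}

\begin{proof}
For $0\le f\in L^2$ put $v=G_1^\#f\ge0$ and $h=G_1f-v$. Choose $\varphi_n\in\C$
converging to $G_1f$ in $\D$. The functions $(\varphi_n-v)^+$ are bounded in $\D$
and tend to $h^+$ in $L^2$, so $h^+\in\D$ by (W). Now \eqref{R} gives
$\Qs(h,h^+)+\|h^+\|_2^2=0$. The first term is nonnegative by \eqref{T} for $\Qs$,
with $u=-h$ and $c=0$. Thus $h^+=0$.
\end{proof}

\begin{remark}
This is a form of Ouhabaz's ideal criterion for domination \cite{Ouh}. It contains
\cite[Theorem~2.13]{HKLMS}, because $(\varphi-v)^+$ vanishes wherever $\varphi$ does.
\end{remark}

\section{Stochastic completeness}\label{s:sc}

We denote the adjoint of $L^{(1)}$ by $L^{(\infty)}$.

\begin{theorem}[Characterization of stochastic completeness]\label{t:sc}
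For every Dirichlet form $Q$ the following are equivalent.
\begin{itemize}
\item[(i)] $Q$ is stochastically complete.
\item[(ii)] $\int_XL^{(1)}u\,dm=0$ for all $u\in D(L^{(1)})$.
\item[(iii)] $1\in D(L^{(\infty)})$ and $L^{(\infty)}1=0$.
\item[(iv)] $\int_XLu\,dm=0$ for all $u\in D(L)\cap L^1$ with $Lu\in L^1$.
\end{itemize}
\end{theorem}

\begin{proof}
The functions admitted in (ii) are exactly the $u=G_1f$ with $f\in L^1$. Those
admitted in (iv) are exactly the $u=G_1f$ with $f\in L^1\cap L^2$. With
$\Delta=L^{(1)}$ and $\Delta=L$, respectively,
\[
\int_X\Delta u\,dm=\int_X(f-G_1f)\,dm=\int_Xf\,(1-G_11)\,dm .
\]
So each of (ii) and (iv) says that $G_11=1$, which is (i). By the definition of the
adjoint, (iii) restates (ii).
\end{proof}

\begin{remark}
An approximate version of this computation gives (iv) $\Longrightarrow$ (i) in
\cite[Lemma~3.4]{HKLMS}, and a semigroup argument for (i) $\Longleftrightarrow$ (ii)
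is sketched in \cite[Remark~3.7]{HKLMS}.
\end{remark}

\section{Recurrence}\label{s:rec}

A sequence $(u_n)$ in $\D$ \emph{approximates} an a.e.\ finite function $u$ if it is
$Q$-Cauchy and $u_n\to u$ a.e. The functions that can be approximated form the
extended Dirichlet space $\D_e$, on which $Q(u,v):=\lim Q(u_n,v_n)$. The limit does
not depend on the approximating sequences \cite[Theorem~1.1.5]{CF}. This fact is
already needed to state the theorem, and we use nothing else about $\D_e$. Note that
$Q(u-u_n)=\lim_jQ(u_j-u_n)\to0$.

For $u\in\D_e$ and $w\in L^2$ we write $u\in D(L_e)$ and $L_eu=w$ if
$Q(u,v)=\as{w,v}$ for all $v\in\D$.

\begin{lemma}\label{l:inv}
For $0\le f\in L^1$ the set $A=\{Gf=\infty\}$ is invariant.
\end{lemma}

\begin{proof}
Let $0\le h\in L^2$ vanish outside $A$, so that $h\wedge G_\alpha f\uparrow h$ as
$\alpha\downarrow0$. For $\alpha<1$ the resolvent identity gives
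\[
(1-\alpha)\,G_1(h\wedge G_\alpha f)\le(1-\alpha)\,G_1G_\alpha f=G_\alpha f-G_1f\le Gf .
\]
Hence $G_1h\le Gf$. The same holds for every positive multiple of $h$, so $G_1h$
vanishes outside $A$. Thus the self-adjoint operator $G_1$ preserves $L^2(A)$ and
commutes with multiplication by $1_A$. Then so does $L^{1/2}$, and the claim follows
from $\D=D(L^{1/2})$ and $Q(v)=\|L^{1/2}v\|_2^2$.
\end{proof}

\begin{theorem}[Characterization of recurrence]\label{t:rec}
For an irreducible Dirichlet form $Q$ the following are equivalent.
\begin{itemize}
\item[(i)] $Q$ is recurrent.
\item[(ii)] $\int_XL_eu\,dm=0$ for all $u\in D(L_e)$ with $L_eu\in L^1$.
\item[(iii)] $1\in D(L_e)$ and $L_e1=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (iii): Fix a strictly positive $f\in L^1\cap L^2$. As
$Gf\ge G_1f\ne0$, recurrence gives $Gf=\infty$. Put
$e_n=(\frac1nG_{\alpha_n}f)\wedge1$, with $\alpha_n>0$ so small that
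$\int_Xf(1-e_n)\,dm\le2^{-n}$. Then $\sum_n(1-e_n)<\infty$ a.e., so $e_n\to1$ a.e.
By \eqref{T} and \eqref{R},
\[
Q(e_n)\le\tfrac1n\,Q(G_{\alpha_n}f,e_n)\le\tfrac1n\as{f,e_n}\le\tfrac1n\|f\|_1 .
\]
So $(e_n)$ approximates $1$, and $Q(1,v)=\lim Q(e_n,v)=0$ for all $v\in\D$.

(iii) $\Longrightarrow$ (ii): Let $(v_n)$ approximate $1$. Then
$\lim Q(v_n)=Q(1)=\lim Q(1,v_n)=0$. Hence $e_n=v_n^+\wedge1$ satisfies $e_n\to1$
a.e.\ and $Q(e_n)\to0$. For $u$ as in (ii), dominated convergence and
Cauchy--Schwarz give
\[
\int_XL_eu\,dm=\lim_{n\to\infty}\as{L_eu,e_n}=\lim_{n\to\infty}Q(u,e_n)=0 .
\]

(ii) $\Longrightarrow$ (i): Suppose that $Q$ is not recurrent. By Lemma~\ref{l:inv}
and irreducibility there is a nonzero $0\le f\in L^1$ with $Gf<\infty$ a.e. Choose
$N$ so large that
\[
g=(f\wedge1)\,1_{\{Gf\le N\}}\in L^1\cap L^2
\]
is not zero. Then $u=Gg\le Gf$ is finite a.e. The functions $u_\alpha=G_\alpha g$
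increase to $u$ as $\alpha\downarrow0$, and $\as{g,u_\alpha}$ increases to a finite
limit, since it is at most $N\|f\|_1$. Write $Q_\beta=Q+\beta\as{\cdot,\cdot}$. For
$\beta<\alpha$ we have $Q_\beta(u_\alpha)\le Q_\alpha(u_\alpha)=\as{g,u_\alpha}$, so
\eqref{R} yields
\[
Q(u_\beta-u_\alpha)\le Q_\beta(u_\beta-u_\alpha)
=\as{g,u_\beta}-2\as{g,u_\alpha}+Q_\beta(u_\alpha)
\le\as{g,u_\beta}-\as{g,u_\alpha}.
\]
Hence $(u_{1/n})$ approximates $u$. Moreover,
$\|\alpha u_\alpha\|_2^2\le\alpha\as{g,u_\alpha}\to0$. Letting $\alpha=1/n\to0$ in
\eqref{R} gives $L_eu=g$. As $\int_Xg\,dm>0$, assertion (ii) fails.
\end{proof}

\begin{remark}
Lemma~\ref{l:inv} adapts a standard argument on excessive functions, compare
\cite[Section~1.6]{FOT} and \cite[Section~3]{Kaj}. The estimate
$Q(G_\alpha f\wedge n)\le n\|f\|_1$ is the truncation bound familiar from potential
theory and from elliptic equations with $L^1$ data. The step
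(iii) $\Longrightarrow$ (ii) is the cut-off argument of \cite{HKLMS}. For transient
forms it is classical that potentials of finite energy lie in $\D_e$, see
\cite[Section~1.5]{FOT}.
\end{remark}

\section{Application to regular Dirichlet forms}\label{s:reg}

We now deduce Theorems~5.13, 5.14, 5.17 and~5.19 of \cite{HKLMS}. Let $X$ be a
locally compact separable metric space and $m$ a Radon measure of full support. Let
$Q$ be regular, that is, $\C=\D\cap C_c(X)$ is form dense in $\D$ and uniformly
dense in $C_c(X)$. The letter $U$ stands for relatively compact open sets.

\subsection{Functions of finite energy}

Let $\mu^{(c)}$, $J$ and $k$ be the strongly local, jump and killing measures in the
Beurling--Deny formula for $Q$. For $u\in\D$ with quasi-continuous version
$\tilde u$ put
\[
q_U(u)=\mu^{(c)}(u)(U)
+\iint_{U\times U\setminus\mathrm{diag}}(\tilde u(x)-\tilde u(y))^2\,J(dx,dy)
+\int_U\tilde u^2\,dk .
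\]
We use the standard properties of this formula \cite[Sections~3.2, 4.5]{FOT}. Each
$q_U$ is a nonnegative quadratic form that depends only on $u|_U$ and does not
increase under normal contractions. Moreover, $q_U\uparrow Q$ as $U\uparrow X$, and
$q_U(u)=k(U)$ if $u=1$ on $U$. Hence $q_U$ and $Q:=\sup_Uq_U$ are defined on
$\D_{\rm loc}$, the space of functions that agree on each $U$ with an element of $\D$.

For a function or constant $e\ge0$ write
\[
u^e=(u\wedge e)\vee(-e)=\tfrac12\bigl(|u+e|-|u-e|\bigr).
\]
For measurable, a.e.\ finite $u$ let $\tQ(u)=\sup_{r>0}Q(u^r)$ if all $u^r$ lie in
$\D_{\rm loc}$, and $\tQ(u)=\infty$ otherwise. The supremum is an increasing limit.
We have $\tQ=Q$ on the bounded elements of $\D_{\rm loc}$ and, by (W), on $\D$. The
\emph{reflected Dirichlet space} is $\tD=\{u\mid\tQ(u)<\infty\}$.

\begin{lemma}\label{l:refl}
\begin{itemize}
\item[(a)] If $u\in\tD$ and $0\le e\in\C$, then $u^e\in\D$ and
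$Q(u^e)^{1/2}\le\tQ(u)^{1/2}+Q(e)^{1/2}$.
\item[(b)] If $u_n\to u$ a.e., then $\tQ(u)\le\liminf\tQ(u_n)$.
\item[(c)] $\tQ$ is a quadratic form on the vector space $\tD$ and does not increase
under normal contractions.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replacing $u$ by $u^r$ with $r>\|e\|_\infty$, we may assume that $u$ is bounded
and in $\D_{\rm loc}$. If $v\in\D$ agrees with $u$ near the support of $e$, then
$u^e=v^e\in\D$. The estimate follows by applying the seminorms $q_U^{1/2}$ to
$u^e=\frac12(|u+e|-|u-e|)$.

(b) Passing to a subsequence, we may assume that $u_n\in\tD$ and
$\tQ(u_n)\to c<\infty$. Given $r$ and $U$, regularity provides $0\le e\in\C$ with
$e=r$ on $U$. The functions $u_n^e$ tend to $u^e$ in $L^2$ and are bounded in $\D$
by (a). By (W), $u^e\in\D$ and
\[
q_U(u^e)\le\liminf q_U(u_n^e)=\liminf q_U(u_n^r)\le c .
\]
As $u^e=u^r$ on $U$ and $U$ is arbitrary, $u^r\in\D_{\rm loc}$ and $Q(u^r)\le c$.

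(c) Homogeneity follows from $(au)^r=a\,u^{r/|a|}$ for $a\neq0$. For a normal
contraction $C$, apply (b) to $C\circ u^r\to C\circ u$ as $r\to\infty$. Applying (b)
to $u^r\pm v^r\to u\pm v$ gives $\tQ(u+v)+\tQ(u-v)\le2\tQ(u)+2\tQ(v)$. The same
inequality for the pair $(u+v,u-v)$ is the reverse one. So the parallelogram law holds.
\end{proof}

\begin{remark}
Parts (b) and (c) are \cite[Theorems~5.4, 5.5]{HKLMS}, and the deduction of (c) from
(b) is taken from there. Obtaining lower semicontinuity from a supremum of localized
forms is also the idea behind Schmidt's construction of reflected forms \cite{Sch2}.
\end{remark}

By the lemma, the restriction $Q^{\max}$ of $\tQ$ to $\tD\cap L^2$ is a Dirichlet
form extending $Q$. The pair satisfies (MP) by Proposition~\ref{p:mp}, since
$(\varphi-v)^+=\varphi^+-v^{\varphi^+}\in\D$ for $\varphi\in\C$ and $0\le v\in\tD$.

For $u\in\tD$ and $w\in L^1_{\rm loc}$ we write $u\in D(\cL)$ and $\cL u=w$ if
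$\tQ(u,\varphi)=\int_Xw\varphi\,dm$ for all $\varphi\in\C$. As $\C$ is form dense,
the operator $L'$ of the pair $(Q,Q^{\max})$ is the restriction of $\cL$ to
\[
D(L')=\{u\in D(\cL)\cap L^2\mid\cL u\in L^2\}.
\]
The operator $\cL$ also extends $L_e$. Indeed, if $(u_n)$ approximates $u\in\D_e$,
then (b) gives $\tQ(u-u_n)\le\liminf_jQ(u_j-u_n)\to0$. So $u\in\tD$ and
$\tQ(u,v)=Q(u,v)$ for $v\in\D$.

\subsection{The three characterizations}

\begin{theorem}[Extensions]
For a regular Dirichlet form the following are equivalent.
\begin{itemize}
\item[(i)] $Q=Q^{\max}$.
\item[(ii)] No $u\in D(L')\cap L^1$ satisfies $u\ge0$, $\cL u\le0$ and $\cL u\ne0$.
\item[(iii)] $D(L)=D(L')$.
\item[(iv)] $\tQ(u,v)=\int_Xv\,\cL u\,dm$ for all $u\in D(L')$ and $v\in\tD\cap L^2$.
\end{itemize}
If they fail, then {\rm(ii)} is violated by a bounded function.
\end{theorem}

\begin{proof}
Theorem~\ref{t:ext} gives (i) $\Longleftrightarrow$ (ii) and the last assertion. The
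operator $L'$ extends both $L$ and the generator $L^{\max}$ of $Q^{\max}$. Assertion
(iii) says $L'=L$, and (iv) says $L'=L^{\max}$. Both follow from (i). Conversely,
each makes one of the self-adjoint operators $L$, $L^{\max}$ an extension of the
other, so that they coincide.
\end{proof}

\begin{theorem}[Stochastic completeness]
A regular Dirichlet form is stochastically complete if and only if
$\int_X\cL u\,dm=0$ for all $u\in D(\cL)$ with $u,\cL u\in L^1\cap L^2$.
\end{theorem}

\begin{proof}
As $\cL$ extends $L$, the condition is sufficient by Theorem~\ref{t:sc}. Conversely,
let $G_11=1$ and $0\le f\in L^1\cap L^2$. Then
$\int_XG_1^{\max}f\,dm\le\int_Xf\,dm=\int_XG_1f\,dm$, so (MP) forces
$G_1^{\max}f=G_1f$. Hence $Q=Q^{\max}$ and $L'=L$, and Theorem~\ref{t:sc} applies
again.
\end{proof}

\begin{theorem}[Recurrence]
For an irreducible regular Dirichlet form the following are equivalent.
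\begin{itemize}
\item[(i)] $Q$ is recurrent.
\item[(ii)] $\int_X\cL u\,dm=0$ for all $u\in D(\cL)$ with $\cL u\in L^1$.
\item[(iii)] $k=0$, and $\tQ(u,v)=\int_Xv\,\cL u\,dm$ for all $u$ as in {\rm(ii)} and
all $v\in\tD\cap L^\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(iii) $\Longrightarrow$ (ii): Take $v=1$, noting that $\tQ(1)=k(X)=0$.

(ii) $\Longrightarrow$ (i): This follows from Theorem~\ref{t:rec}, as $\cL$ extends
$L_e$.

(i) $\Longrightarrow$ (iii): The proof of Theorem~\ref{t:rec} provides $e_n\in\D$
with $0\le e_n\le1$, $e_n\to1$ a.e.\ and $Q(e_n)\to0$. Replace $e_n$ by an element of
$\C$ at form distance at most $2^{-n}$, and truncate it to $[0,1]$. The three
properties persist, so we may assume $e_n\in\C$. Lemma~\ref{l:refl}\,(b) gives
$k(X)=\tQ(1)=0$.

Let $v\in\tD$ with $|v|\le1$. The functions $v^{e_n}$ tend to $v$ a.e. By
Lemma~\ref{l:refl}\,(a) they lie in $\D$ and satisfy $\limsup Q(v^{e_n})\le\tQ(v)$.
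The same replacement, now truncating to $[-1,1]$, yields $v_n\in\C$ with
$|v_n|\le1$, $v_n\to v$ a.e.\ and $\limsup Q(v_n)\le\tQ(v)$. By the parallelogram law
and Lemma~\ref{l:refl}\,(b),
\[
\limsup\tQ(v-v_n)\le4\tQ(v)-\liminf\tQ(v+v_n)\le4\tQ(v)-\tQ(2v)=0 .
\]
Therefore $\tQ(u,v)=\lim\tQ(u,v_n)=\lim\int_Xv_n\,\cL u\,dm=\int_Xv\,\cL u\,dm$ by
dominated convergence.
\end{proof}

\begin{thebibliography}{HKLMS}

\bibitem[CF]{CF} Z.-Q. Chen, M. Fukushima, \emph{Symmetric Markov processes, time
change, and boundary theory}, Princeton University Press, 2012.

\bibitem[FOT]{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet forms and
symmetric Markov processes}, 2nd edition, de Gruyter, 2011.

\bibitem[GM]{GM} A. Grigor'yan, J. Masamune, \emph{Parabolicity and stochastic
completeness of manifolds in terms of the Green formula}, J. Math. Pures Appl.
\textbf{100} (2013), 607--632.

\bibitem[HKLMS]{HKLMS} S. Haeseler, M. Keller, D. Lenz, J. Masamune, M. Schmidt,
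\emph{Global properties of Dirichlet forms in terms of Green's formula}, Calc. Var.
Partial Differential Equations \textbf{56} (2017), Art.~124; arXiv:1412.3355.

\bibitem[Kaj]{Kaj} N. Kajino, \emph{Equivalence of recurrence and Liouville property
for symmetric Dirichlet forms}, arXiv:1703.08943.

\bibitem[Ouh]{Ouh} E. M. Ouhabaz, \emph{Invariance of closed convex sets and
domination criteria for semigroups}, Potential Anal. \textbf{5} (1996), 611--625.

\bibitem[Sch1]{Sch1} M. Schmidt, \emph{Global properties of Dirichlet forms on
discrete spaces}, Dissertationes Math. \textbf{522} (2017); arXiv:1201.3474.

\bibitem[Sch2]{Sch2} M. Schmidt, \emph{A note on reflected Dirichlet forms},
arXiv:1711.08746.

\end{thebibliography}

\end{document}
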